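\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{The Newlander-Nirenberg Theorem for $b^k$ Manifolds and Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex $b^k$-manifold carries an integrable complex structure on its $b^k$-tangent bundle. We show that all such structures of a given dimension have the same local model, which was known for $k = 1$. We prove the same for $b$-complex manifolds with generalized corners, where the model was known to hold formally. More generally, two complex structures on any Lie algebroid are isomorphic near a point whose isotropy is totally real for both. The proofs rest on a version of Nirenberg's complex Frobenius theorem in which $V + \overline{V}$ need not have constant rank.
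\end{abstract}

\maketitle

\section{Introduction}

Newlander and Nirenberg proved that every integrable complex structure on a tangent bundle is locally the standard one \cite{nn}. Near a hypersurface $Z = \{y = 0\}$ there are other bundles on which to do geometry. Scott \cite{scott}, extending Melrose's construction for $k = 1$ \cite{melrose}, showed that the $(k-1)$-jet of $y$ determines a {\it $b^k$-tangent bundle} ${^{b^k}}TM$, framed by $y^k\partial_y$ and the coordinate fields along $Z$. He used it to study Poisson structures that degenerate to order $k$. An integrable complex structure on ${^{b^k}}TM$ makes $M$ a {\it complex $b^k$-manifold} \cite{bf2}. The basic example has $(0,1)$-bundle
\begin{equation}\label{eqn_model}
\left\langle y^k\frac{\partial}{\partial y} + i\frac{\partial}{\partial \theta},\ \frac{\partial}{\partial \bar z_2}, \dots, \frac{\partial}{\partial \bar z_n} \right\rangle
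\end{equation}
on $\R^2 \times \C^{n-1}$. The Newlander-Nirenberg problem asks whether every complex $b^k$-manifold looks like this near each point of $Z$.

For $k = 1$, Mendoza \cite{mendoza} obtained the model up to an error vanishing to infinite order on $Z$, and Barron and Francis \cite{bf1} removed the error. Arg\"uz and Joyce \cite{aj} have recently introduced $b$-complex manifolds with corners and generalized corners, and proved that they agree with a standard model to infinite order along a corner stratum. To our knowledge, the problem has remained open for $k \geq 2$ and at corners. In this paper we solve it in both settings, and for Lie algebroids in general.

As in \cite{scott}, we regard degenerate vector fields as a frame of a new bundle, and run a classical argument in that frame. There the argument is Moser's. Here it is the $L^2$ method for $\db$, whose basic estimate asks only that the frame have smooth structure functions. Section 2 sets up the definitions and shows by example why our hypotheses are needed.

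In Section 3 we study a subbundle $V \subseteq TM \otimes \C$ for which
\begin{equation}\label{eqn_hyp}
\Gamma(V) \quad \textrm{and} \quad \Gamma(V) + \Gamma(\overline{V}) \quad \textrm{are both closed under the Lie bracket.}
\end{equation}
We prove that the annihilator of $V$ is locally spanned by differentials of smooth functions, and that the associated complex satisfies a smooth Poincar\'e lemma (Corollary \ref{cor_frobenius}). When $V + \overline{V}$ has constant rank, this is the setting of Nirenberg's complex Frobenius theorem \cite{nirenberg}. In (\ref{eqn_model}) the rank drops along $Z$. The closest earlier work is H\"ormander's \cite{hormander}, which gives $L^2$ solutions under bracket conditions of this kind, and our a priori estimate is a form of his. The case where $V$ has rank one belongs to the theory of condition (P), for which see \cite{treves}.

The difficulty is smoothness, since the equations have no ellipticity across $Z$. We obtain derivatives from a large weight, a device due to Kohn \cite{kohn} and used on Levi-flat manifolds by Ohsawa and Sibony \cite{os}. The passage from finite to infinite smoothness by successive approximation is also modeled on Kohn's theory. The use of a different weight in each degree, and of rescaling to produce coordinates, follows \cite{hbook}.

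In Section 4 we prove that two complex structures on a Lie algebroid are isomorphic near any point where the isotropy is totally real for both (Theorem \ref{thm_algebroid}). This is a nonlinear problem, but Cartan's technique of the graph makes it linear. The two structures define a bundle $V$ satisfying (\ref{eqn_hyp}) on a local groupoid, and the isomorphism is a level set of first integrals of $V$. No Nash-Moser iteration or formal normal form is needed.

Section 5 returns to $b^k$-manifolds and corners. We obtain the model (\ref{eqn_model}) for every $k$, in coordinates that respect the jet of $y$ (Theorem \ref{thm_bk}), and the exact model at a generalized corner (Theorem \ref{thm_corners}). Section 6 contains the proofs of three analytic lemmas.

\section{Preliminaries}

This section introduces complex structures on Lie algebroids and the systems of vector fields to which they lead. Objects are $C^{\infty}$ unless we say otherwise.

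\subsection{Notation}
We write $\Omega_r$ for the open ball of radius $r$ about $0 \in \R^N$, and $H^l$ for the $L^2$ Sobolev space of order $l$. On $\R^N$ its norm $\| \cdot \|_l$ is defined by the Fourier weight $(1 + |\xi|^2)^{l/2}$. The norm and inner product of $L^2(\nu)$ are $\| \cdot \|_{\nu}$ and $\langle \cdot, \cdot \rangle_{\nu}$. The anchor of a Lie algebroid $A \rightarrow M$ is $\sharp$, and $\mathfrak{g}_p = \ker \sharp_p$ is its isotropy at $p$.

\subsection{Definitions}
Let $Z \subseteq M$ be a hypersurface, and let $j_Z$ be the $(k-1)$-jet along $Z$ of a local defining function $y$. Following \cite{scott}, the sections of the {\bf $b^k$-tangent bundle} of $(M, Z, j_Z)$ are the vector fields $v$ for which $v(y)$ is divisible by $y^k$. This bundle is a Lie algebroid. Its isotropy at a point of $Z$ is the line spanned by $y^k\partial_y$.

\begin{definition}
A {\bf complex structure} on a Lie algebroid $A$ is an endomorphism $J$ with $J^2 = -1$ such that the sections of its $-i$ eigenbundle $A^{0,1} \subseteq A \otimes \C$ are closed under the bracket. It is {\bf transverse} at $p$ if $\mathfrak{g}_p$ is totally real, that is, $\mathfrak{g}_p \cap J\mathfrak{g}_p = 0$.
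\end{definition}

The elements of $A^{0,1}$ are the vectors $v + iJv$, so $J$ is transverse at $p$ exactly when $\sharp$ is injective on $A^{0,1}_p$. A line is always totally real, so every complex structure on ${^{b^k}}TM$ is transverse. At a corner, transversality is a real restriction, and it is also imposed in \cite{aj}. Without it there is no single local model.

\begin{example}
Let $A \rightarrow \R^2$ be framed by $y_1\partial_{y_1}$ and $y_2\partial_{y_2}$. For each $\tau$ in the upper half plane, $y_1\partial_{y_1} + \tau y_2\partial_{y_2}$ spans the $(0,1)$-bundle of a complex structure. The linear part at the origin of any generator has eigenvalues with ratio $\tau^{\pm 1}$. These structures are therefore pairwise non-isomorphic near the origin.
\end{example}

At a corner, the integrability condition is known only on a closed subset of Euclidean space. The next definition allows for this.

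\begin{definition}\label{def_system}
Let $L_1, \dots, L_n$ be complex vector fields near $0 \in \R^N$. A closed semialgebraic set $K \ni 0$ is {\bf admissible} for them if, near $0$, it is the support of a positive Radon measure $\mu$ such that
\begin{equation}\label{eqn_measure}
\int L_j f \, d\mu = \int h_j f \, d\mu \qquad \textrm{for all } f \in C^1_c,
\end{equation}
with smooth functions $h_j$. The fields form a {\bf Frobenius system} on an admissible set $K$ if they are pointwise linearly independent over $\C$, and there are smooth functions $c_{jk}^l = -c_{kj}^l$ and $d_{jk}^l$ with
\begin{align}
[L_j, L_k] &= \sum_l c_{jk}^l L_l && \textrm{at the points of } K, \label{eqn_c}\\
[L_j, \bar L_k] &= \sum_l \left( d_{jk}^l L_l - \overline{d_{kj}^l}\, \bar L_l \right) && \textrm{everywhere.} \label{eqn_d}
\end{align}
\end{definition}

The set $K = \R^N$ is always admissible, with Lebesgue measure, and it is the only case needed for manifolds without boundary. Equation \ref{eqn_d} says only that $[L_j, \bar L_k]$ is a smooth combination of the $L_l$ and $\bar L_l$. The stated symmetry of the coefficients is arranged by averaging, using $[L_j, \bar L_k] = -\overline{[L_k, \bar L_j]}$. The smoothness of the coefficients is essential, as a variant of Nirenberg's example \cite{nlectures} shows.

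\begin{example}
In the $(x, s)$-plane, take closed discs $D_j \subseteq \{s > 0\}$ that converge to the origin and lie in pairwise disjoint annuli about it. Let $g \geq 0$ be smooth and positive exactly on their interiors, and put $L = \partial_s + is^3(1 + g)\partial_x$. The bracket $[L, \bar L]$ vanishes on $s = 0$, so at every point it lies in the span of $L$ and $\bar L$.

Suppose that $LF = 0$ near the origin, and let $w = x - is^4/4$. For $s > 0$, the function $F(x, -s)$ is holomorphic in $w$, and so is $F(x, s)$ outside the discs. They agree on $s = 0$, hence everywhere outside the discs. For large $j$, the theorems of Cauchy and Stokes give
\[
0 = \oint_{\partial D_j} F \, dw = i\iint_{D_j} s^3 g \, \partial_xF \, dx \, ds.
\]
It follows that $\partial_xF(0) = 0$, and so $dF_0 = 0$.
\end{example}

\section{First Integrals of Frobenius Systems}

In this section we construct smooth solutions of a Frobenius system. We first solve with any given finite number of derivatives, and then pass to a limit.

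\subsection{The Complex of a Frobenius System}
A {\bf $q$-form} will mean a function with values in $\wedge^q \C^n$. Let $e_1, \dots, e_n$ be the standard basis of $\C^n$. Define $\db$ to be the derivation of degree one with
\[
\db f = \sum_j (L_jf) e_j \quad \textrm{for functions } f, \qquad \db e_l = -\sum_{j < k} c_{jk}^l \, e_j \wedge e_k.
\]

\begin{lemma}\label{lem_tangent}
If a $C^1$ function $f$ vanishes on $K$, then so do $L_jf$ and $\bar L_jf$. For every $C^2$ form $w$, the form $\db\db w$ vanishes on $K$.
\end{lemma}
\begin{proof}
Applying Equation \ref{eqn_measure} to $fg$ gives $\int (L_jf)g \, d\mu = 0$ for every test function $g$. So $L_jf = 0$ on $K$, and conjugation gives the claim for $\bar L_j$.

Since $\db\db$ is a derivation, it suffices to check the second claim on functions and on the $e_l$. On functions it is Equation \ref{eqn_c}. By the first claim, we may take the bracket of that equation with $L_i$ and still have an identity on $K$. The Jacobi identity and the independence of the $L_l$ then show that the cyclic sum over $i, j, k$ of $L_ic_{jk}^l + \sum_a c_{jk}^a c_{ia}^l$ vanishes on $K$. Up to sign, these sums are the coefficients of $\db\db e_l$.
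\end{proof}

\begin{theorem}\label{thm_main}
Let $L_1, \dots, L_n$ be a Frobenius system on $K$.
\begin{enumerate}
\item If $q \geq 1$ and $f$ is a smooth $q$-form with $\db f = 0$ on $K$, then near $0$ there is a smooth form $F$ with $\db F = f$ on $K$.
\item Let $\ell: \R^N \rightarrow \C$ be a linear function with $L_j\ell(0) = 0$ for all $j$, and let $\delta > 0$. Then near $0$ there is a smooth function $F$ with $L_jF = 0$ on $K$ and $|\bar L_j(F - \ell)(0)| < \delta$ for all $j$. If $K = \R^N$, we may also require $|dF_0 - \ell| < \delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_frobenius} (singular complex Frobenius theorem)
Let $V \subseteq TM \otimes \C$ be a subbundle satisfying (\ref{eqn_hyp}). Near each point, the annihilator of $V$ is spanned by differentials of smooth functions. The complex of sheaves of smooth sections of $\wedge^{\bullet}V^*$ is exact in positive degrees.
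\end{corollary}
\begin{proof}
A local frame of $V$ is a Frobenius system on $\R^N$. Apply part (2) to a basis of the annihilator of $V_0$, with $\delta$ small. The last claim is part (1).
\end{proof}

The rest of this section proves Theorem \ref{thm_main}.

\subsection{Moving the Boundary of a Ball to Infinity}
For a real function $\psi$, define the Hermitian matrix
\begin{equation}\label{eqn_levi}
\mathcal{H}_{jk}(\psi) = L_j\bar L_k\psi + \bar L_kL_j\psi + \sum_l \left( d_{jk}^l L_l\psi + \overline{d_{kj}^l}\, \bar L_l\psi \right).
\end{equation}
We begin by rescaling. Replace $L_j = \sum a_{ji}(x)\partial_i$ by $\sum a_{ji}(\epsilon x)\partial_i$, and replace $K$ and $\mu$ by their images under $x \mapsto x/\epsilon$. The result is a Frobenius system in which $c$, $d$, $h$ have become $\epsilon c(\epsilon x)$, $\epsilon d(\epsilon x)$, $\epsilon h(\epsilon x)$. As $\epsilon \rightarrow 0$, the fields converge in $C^{\infty}(\overline{\Omega}_1)$ to the constant fields $L_j(0)$, and $\mathcal{H}(|x|^2)$ converges to four times their Gram matrix. So there are $\epsilon_0, c_0 > 0$ with
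\begin{equation}\label{eqn_convex}
\mathcal{H}(|x|^2) \geq c_0 \quad \textrm{on } \overline{\Omega}_1 \textrm{ for all } \epsilon \leq \epsilon_0.
\end{equation}
From now on $\epsilon \leq \epsilon_0$. {\it All bounds below are uniform in $\epsilon$}, because they depend on the system only through $c_0$ and finitely many derivatives of its coefficients.

Fix $r \in (1/2, 1]$, and put
\[
\rho = r^2 - |x|^2, \qquad \phi = 1/\rho, \qquad Z_j = \rho L_j, \qquad \cR = C^{\infty}(\overline{\Omega}_r).
\]
Working in the degenerate frame $Z_j$ will spare us any boundary conditions. The map $X = x/\rho$ is a diffeomorphism $\Omega_r \rightarrow \R^N$, and a direct calculation gives
\[
dX = \frac{r^2 + |x|^2}{\rho^{N+1}}\,dx, \qquad
\frac{\partial}{\partial X_i} = \rho\left( \partial_i - \frac{2x_i}{r^2 + |x|^2} \sum_a x_a\partial_a \right), \qquad
\frac{\partial \rho}{\partial X_i} = \frac{-2\rho^2x_i}{r^2 + |x|^2},
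\]
where $dX$ and $dx$ are the Lebesgue measures. We draw two conclusions.
\begin{itemize}
\item[(a)] Each $\partial/\partial X_i$ maps $\rho^{-1}\cR$ into $\cR$. As functions of $X$, the elements of $\rho^{-1}\cR$ therefore have bounded derivatives of every positive order, and grow at most linearly. This applies to $Z_j\phi$ and to the coefficients $Z_jX_i$ of $Z_j$.
\item[(b)] For both $\nu = dX$ and $\nu = \mu$, there are $h_j' \in \cR$ with $\int Z_jf \, d\nu = \int h_j'f \, d\nu$ for all $f \in C^1_c(\Omega_r)$.
\end{itemize}

For a parameter $t > 0$, define an operator on $q$-forms by
\[
P = e^{-t\phi}\rho^{q+1} \circ \db \circ \rho^{-q}e^{t\phi}.
\]
By Lemma \ref{lem_tangent}, $PPw$ vanishes on $K$. Let $P^*$ be the formal adjoint of $P$ for the measure $dX$, and let $\iota_j$ be the adjoint of $e_j \wedge$. Then
\begin{equation}\label{eqn_P}
P \equiv \sum_j e_j \wedge Y_j, \quad P^* \equiv \sum_j \iota_j Y_j', \qquad \textrm{where } Y_j = Z_j + t(Z_j\phi), \quad Y_j' = -\bar Z_j + t(\bar Z_j\phi).
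\end{equation}
Here $\equiv$ is equality up to a matrix with entries in $\cR$ that does not depend on $t$. Finally, let
\[
Tw = (P^*w, Pw), \qquad T^*(u, v) = Pu + P^*v, \qquad \Box = T^*T.
\]
The following three lemmas are proved in Section \ref{sec_technical}.

\begin{lemma}\label{lem_estimate}
There is $c_1 > 0$ such that, for all large $t$ and with $\lambda = c_1\sqrt{t}$,
\[
\|Tw\|_{\nu} \geq \lambda\|w\|_{\nu}
\]
for both $\nu = dX$ and $\nu = \mu$, and for every form $w \in C^2_c(\Omega_r)$ of positive degree.
\end{lemma}

\begin{lemma}\label{lem_unique}
For all large $t$, if $w$ is a bounded $C^2$ form of positive degree on $\Omega_r$ and $\Box w = 0$ on $K$, then $w = 0$ on $K$.
\end{lemma}

\begin{lemma}\label{lem_regular}
Let $D = \sum_i M_i \, \partial/\partial X_i + M_0$ be an operator on $\R^N$ whose matrix coefficients have bounded derivatives of every positive order, and let $m \geq 1$. There is a constant $\kappa$, depending on $m$ and on the bounds for $M_1, \dots, M_N$ but not on $M_0$, with the following property. Suppose that $\|Du\|_0 \geq \kappa\|u\|_0$ for all $u \in C_c^{\infty}$. If $1 \leq l \leq m$, $u \in L^2$ and $Du \in H^l$, then $u \in H^l$ and
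\[
\|u\|_l \leq C(\|Du\|_l + \|u\|_0).
\]
The constant $C$ may depend also on the bounds for $M_0$.
\end{lemma}

The parameter $t$ improves the estimate of Lemma \ref{lem_estimate}, but it appears only in terms of order zero. So it does not affect the threshold $\kappa$.

\subsection{Solving the Equations}
Fix an integer $m_0 > N/2 + 3$.

\begin{proposition}\label{prop_solve}
Let $r \in (1/2, 1]$, $q \geq 1$ and $m \geq m_0$. There is a linear operator $S$ from $q$-forms to $(q-1)$-forms on $\Omega_r$ with the following properties.
\begin{enumerate}
\item $S$ is continuous from $H^l(\Omega_r)$ to $H^l_{\mathrm{loc}}(\Omega_r)$ for $m_0 \leq l \leq m$, uniformly in $\epsilon$.
\item If $f = 0$ on $K$, then $Sf = 0$ on $K$.
\item If $\db f = 0$ on $K$, then $\db Sf = f$ on $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work on $\R^N$ in the coordinates $X$. For a $q$-form $w$ and a pair $U = (u, v)$ of forms of degrees $q - 1$ and $q + 1$, put
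\[
D(w, U) = (T^*U,\ \lambda U - Tw).
\]
Let $(w, U) \in C_c^{\infty}$, write $D(w, U) = (g_1, g_2)$, and let $G$ be the $L^2$ norm of this pair. Then
\[
\lambda\|U\|_0^2 = \langle g_2, U \rangle + \langle w, g_1 \rangle, \qquad \lambda\|w\|_0 \leq \|Tw\|_0 \leq \lambda\|U\|_0 + G,
\]
the second by Lemma \ref{lem_estimate}. So $a = \lambda\|U\|_0$ satisfies $a^2 \leq 2aG + G^2$. It follows that $a \leq 3G$ and $\lambda\|w\|_0 \leq 4G$, whence
\[
\|D(w, U)\|_0 \geq \frac{\lambda}{5}\|(w, U)\|_0.
\]
The formal adjoint of $D$ is conjugate to $D$ by $(w, U) \mapsto (-w, U)$, so it obeys the same estimate. By the Riesz representation theorem, $D$ has a linear right inverse on $L^2$, in the sense of distributions, of norm at most $5/\lambda$.

By (a), the coefficients of $D$ are as in Lemma \ref{lem_regular}, and its first order coefficients do not involve $t$. Fix $t$ so large that $\lambda/5 \geq \kappa$ and Lemma \ref{lem_unique} applies. Then the right inverse is bounded on $H^l(\R^N)$ for all $0 \leq l \leq m$.

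Given $f \in H^l(\Omega_r)$, let $\tilde f = \rho^qe^{-t\phi}f$. The map $f \mapsto \tilde f$ is bounded into $H^l(\R^N)$, since the fields $\partial/\partial X_i$ are smooth on $\overline{\Omega}_r$ and $e^{-t\phi}$ absorbs every negative power of $\rho$. Apply the right inverse to $(\tilde f, 0)$. We obtain $w, u, v \in H^l(\R^N)$ with
\[
\lambda u = P^*w, \qquad \lambda v = Pw, \qquad Pu + P^*v = \tilde f, \qquad \textrm{and so} \quad \Box w = \lambda\tilde f.
\]
Define $Sf = \rho^{1-q}e^{t\phi}u$. Property (1) is then clear.

Since $l \geq m_0$, the forms $w$ and $v$ are bounded and of class $C^3$. By Lemma \ref{lem_tangent}, $P$ and $P^*$ preserve the property of vanishing on $K$. If $f = 0$ on $K$, then $w = 0$ on $K$ by Lemma \ref{lem_unique}, and so $u = 0$ on $K$. This is (2). If $\db f = 0$ on $K$, then on $K$
\[
\lambda\Box v = \Box Pw = P\Box w = \lambda P\tilde f = 0.
\]
By Lemma \ref{lem_unique}, $v = 0$ on $K$. Therefore $Pu = \tilde f$ on $K$, which is (3).
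\end{proof}

When $K \neq \R^N$ we need one result about extensions: {\it a function on a compact semialgebraic subset of $\R^N$ that has a $C^m$ extension for every $m$ has a $C^{\infty}$ extension.} Indeed, by \cite{bmp} this holds for a closed subanalytic set exactly when the set has the composite function property, and closed semialgebraic sets have that property by \cite{bm}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We treat the two parts together, with $q = 1$ and $f = 0$ in part (2). In part (1), take $\epsilon$ small enough that the rescaled $f$ is defined on $\overline{\Omega}_1$. Let $S$ be the operator of Proposition \ref{prop_solve} for $r = 1$ and $m = m_0 + 1$. Put $F_0 = Sf$ in part (1), and $F_0 = \ell - S\db\ell$ in part (2). In both cases $\db F_0 = f$ on $K$.

In part (2), the form $\db\ell$ is $O(\epsilon)$ in $H^{m_0+1}(\Omega_1)$. By property (1) and the Sobolev inequality, the differential of $F_0$ at the origin is $\ell + O(\epsilon)$. We fix $\epsilon$ so that this error is as small as we wish.

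Choose radii $1 = r_0 > r_1 > \dots > 1/2$ and a number $\eta > 0$, and let $l_j = m_0 + j$. Suppose that we have $F_j \in H^{l_j+1}_{\mathrm{loc}}(\Omega_{r_j})$ with $\db F_j = f$ on $K$. Let $S_j$ be the operator of Proposition \ref{prop_solve} for $r = r_{j+1}$ and $m = l_j + 2$. For a form $G_j \in C^{\infty}(\overline{\Omega}_{r_{j+1}})$, put
\[
F_{j+1} = G_j + S_j(f - \db G_j), \qquad E_j = (G_j - F_j) + S_j\db(F_j - G_j).
\]
By properties (1) and (3), $F_{j+1} \in H^{l_j+2}_{\mathrm{loc}}(\Omega_{r_{j+1}})$ and $\db F_{j+1} = f$ on $K$. By property (2), $F_{j+1} - F_j = E_j$ on $K$. We choose $G_j$ so close to $F_j$ in $H^{l_j+1}(\Omega_{r_{j+1}})$ that $E_j$ has norm at most $2^{-j}\eta$ in $H^{l_j}(\Omega_{1/2})$.

The forms
\[
F^{(j)} = F_j + \sum_{i \geq j} E_i \in H^{l_j}(\Omega_{1/2})
\]
all have the same restriction to $K$. By Lemma \ref{lem_tangent}, $\db E_i = 0$ on $K$, so $\db F^{(j)} = f$ on $K$. Also, $F^{(0)} - F_0$ is $O(\eta)$ in $C^1(\Omega_{1/2})$, and $\eta$ is arbitrary.

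If $K = \R^N$, the $F^{(j)}$ coincide, and $F = F^{(0)}$ is smooth. In general, the extension result gives a smooth $F$ that agrees with $F^{(0)}$ on $K \cap \overline{\Omega}_{1/4}$. By Lemma \ref{lem_tangent}, $F$ and $F^{(0)}$ have the same derivatives along $L_j$ and $\bar L_j$ at the points of $K$ near $0$. In either case, $\epsilon F(x/\epsilon)$ solves the problem for the original system.
\end{proof}

\section{Complex Structures on Lie Algebroids}

We now use first integrals to build isomorphisms. Every Lie algebroid $A \rightarrow M$ is the Lie algebroid of a local Lie groupoid $\cG$ \cite{cf}. Let $\bs, \bt: \cG \rightarrow M$ be the source and target, and identify $M$ with the units. We recall two standard constructions (see \cite{mackenzie}), both of which take place near the units.

First, a section $a$ of $A$ defines a right-invariant vector field $a^R$. We write $a^L$ for the image of $a^R$ under inversion. The fields $a^R$ identify $\bt^*A$ with $\ker d\bs$, and the fields $a^L$ identify $\bs^*A$ with $\ker d\bt$. They satisfy
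\begin{equation}\label{eqn_LR}
\begin{gathered}
{[a^R, b^R]} = [a, b]^R, \qquad [a^L, b^L] = [a, b]^L, \qquad [a^R, b^L] = 0,\\
d\bt(a^R) = \sharp a, \qquad d\bs(a^L) = \sharp a.
\end{gathered}
\end{equation}

Second, a {\bf local bisection} is a submanifold $\Sigma \subseteq \cG$ on which both $\bs$ and $\bt$ are open embeddings. It induces a local automorphism $\Phi$ of the Lie algebroid $A$, called {\bf inner}, that covers $\bt \circ (\bs|_{\Sigma})^{-1}$. For $g \in \Sigma$ and $b \in A_{\bs(g)}$, the vector $\Phi b \in A_{\bt(g)}$ is characterized by
\begin{equation}\label{eqn_graph}
b^L + (\Phi b)^R \in T_g\Sigma.
\end{equation}

\begin{theorem}\label{thm_algebroid} (Newlander-Nirenberg theorem for Lie algebroids)
Let $J_0$ and $J_1$ be complex structures on a Lie algebroid $A$, both transverse at $p$. Then near $p$ there is an inner automorphism $\Phi$ of $A$, whose base map fixes $p$, such that $\Phi J_0 = J_1\Phi$.
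\end{theorem}
\begin{proof}
Let $2n$ be the rank of $A$. Let $b_1, \dots, b_n$ and $a_1, \dots, a_n$ be local frames of the $(0,1)$-bundles of $J_0$ and $J_1$ respectively. Near the unit $p \in \cG$, consider the vector fields
\begin{equation}\label{eqn_doubled}
b_1^L, \dots, b_n^L, \ a_1^R, \dots, a_n^R,
\end{equation}
and let $V \subseteq T_p\cG \otimes \C$ be their span at $p$.

Suppose that a combination $b^L + a^R$ of these vectors lies in $\ker d\bs$. Then $\sharp b = 0$, so $b = 0$ because $J_0$ is transverse. In the same way, if it lies in $\ker d\bt$, then $a = 0$. This shows that the fields (\ref{eqn_doubled}) are independent near $p$, and that
\begin{equation}\label{eqn_intersections}
V \cap \ker d\bs = \langle a_1^R, \dots, a_n^R \rangle, \qquad V \cap \ker d\bt = \langle b_1^L, \dots, b_n^L \rangle.
\end{equation}
By (\ref{eqn_LR}), the fields satisfy Equation \ref{eqn_c} because $J_0$ and $J_1$ are integrable. They satisfy Equation \ref{eqn_d} because $\{b_j, \bar b_j\}$ and $\{a_j, \bar a_j\}$ are frames of $A \otimes \C$. So they form a Frobenius system.

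Let $\ell: T_p\cG \rightarrow \C^n$ be a linear map whose components annihilate $V$. Then
\[
\ell^L: (A_p, J_0) \rightarrow \C^n, \ \ b \mapsto \ell(b^L) \qquad \textrm{and} \qquad \ell^R: (A_p, J_1) \rightarrow \C^n, \ \ a \mapsto \ell(a^R)
\]
are complex linear. By (\ref{eqn_intersections}), either one of them can be prescribed arbitrarily. Thus $\det \ell^L$ and $\det \ell^R$ are nonzero polynomials in $\ell$, and we may choose $\ell$ so that both maps are invertible.

Apply Theorem \ref{thm_main}(2) to the components of $\ell$, and subtract a constant. We obtain a smooth map $F$ to $\C^n$, with $F(p) = 0$, that is annihilated by the fields (\ref{eqn_doubled}) and for which $dF_p^L$ and $dF_p^R$ are invertible. Near $p$, the set $\Sigma = F^{-1}(0)$ is then a submanifold of codimension $2n$, transverse to the fibers of both $\bs$ and $\bt$. So it is a local bisection through $p$. By Equation \ref{eqn_graph}, its inner automorphism is given at $g \in \Sigma$ by
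\[
\Phi = -(dF_g^R)^{-1} \circ dF_g^L.
\]
Because the fields (\ref{eqn_doubled}) annihilate $F$ at $g$, the map $dF_g^L$ is complex linear for $J_0$, and $dF_g^R$ is complex linear for $J_1$. Hence $\Phi J_0 = J_1\Phi$.
\end{proof}

\begin{remark}
In other words, a transverse complex structure adds no local invariants to those of $A$. For $A = TM$ this is the classical theorem. We have assumed nothing about the singularities of the anchor or the Lie algebra structure of $\mathfrak{g}_p$. The theorem does not address which Lie algebroids admit such a structure.
\end{remark}

\section{Local Models for $b^k$-Manifolds and Corners}

The Lie algebroids in this section have local frames of commuting vector fields. Every complex structure that is constant in such a frame is integrable, and this supplies the models. We first restate Theorem \ref{thm_algebroid} for commuting frames, in a form that permits boundaries and corners.

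\subsection{Commuting Frames}
Let $W_1, \dots, W_{2n}$ be commuting real vector fields near $0 \in \R^N$. Let $A$ be the trivial bundle of rank $2n$, made into a Lie algebroid by declaring that its standard frame commutes and has anchor $W_1, \dots, W_{2n}$. For small $u \in \R^{2n}$, write $u \cdot x$ for the image of $x$ under the time-one flow of $\sum u_iW_i$.

Let $K$ be admissible for the $W_i$ and invariant under their flows. A {\bf complex structure over $K$} is a smooth endomorphism $J$ of $A$ for which $J^2 = -1$ and the integrability condition hold at the points of $K$.

\begin{proposition}\label{prop_commuting}
Let $J_0$ and $J_1$ be complex structures over $K$, both transverse at $0$. There is a local diffeomorphism $\varphi(x) = u(x) \cdot x$, with $u$ smooth and $u(0) = 0$, that is covered by an automorphism $\Phi$ of $A$ satisfying $\Phi J_0 = J_1\Phi$ over $K$. The inverse of $\varphi$ has the same form.
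\end{proposition}
\begin{proof}
We may take $\cG$ to be a neighborhood of the origin in $\R^N \times \R^{2n}$, with $\bs(x, u) = x$ and $\bt(x, u) = u \cdot x$. The $i^{\textrm{th}}$ frame element has right-invariant field $\partial/\partial u_i$ and left-invariant field $W_i - \partial/\partial u_i$. Near the origin, $\bs^{-1}(K) = \bt^{-1}(K) = K \times \R^{2n}$. With the product of $\mu$ and Lebesgue measure, this set is admissible for any smooth combinations of these fields.

Let $b_j = v_j + iJ_0v_j$, where the constant sections $v_j$ form a complex basis for $J_0$ at the origin, and define $a_j$ from $J_1$ in the same way. Over $K$ these span the two $(0,1)$-bundles, so the fields (\ref{eqn_doubled}) satisfy Equation \ref{eqn_c} on $K \times \R^{2n}$. Together with their conjugates they give frames of $A \otimes \C$ on a full neighborhood of $0$, so Equation \ref{eqn_d} holds everywhere.

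The fields therefore form a Frobenius system on $K \times \R^{2n}$, and the proof of Theorem \ref{thm_algebroid} produces a local bisection $\Sigma$. Its last step now applies at those $g \in \Sigma$ that lie over $K$. Finally, $\Sigma$ is the graph of a smooth function $u$, and $\varphi^{-1}(x) = (-u(\varphi^{-1}(x))) \cdot x$.
\end{proof}

\subsection{Complex $b^k$-Manifolds}

\begin{theorem}\label{thm_bk}
Let $k \geq 1$, and let $J$ be a complex structure on the $b^k$-tangent bundle of $(M^{2n}, Z, j_Z)$. Around each $p \in Z$ there are coordinates $(y, \theta, z_2, \dots, z_n)$, with $y$ representing $j_Z$, in which the $(0,1)$-bundle of $J$ is (\ref{eqn_model}). The same holds when $Z$ is the boundary of $M$.
\end{theorem}
\begin{proof}
Start with any coordinates $(y, \theta, z)$ centered at $p$ in which $y$ represents $j_Z$. Let $W_1 = y^k\partial_y$, and let the other $W_i$ be the remaining real coordinate fields. Let $K$ be $\R^{2n}$, or $\{y \geq 0\}$ in the boundary case. It is admissible with Lebesgue measure, since the $W_i$ are tangent to $\{y = 0\}$.

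Apply Proposition \ref{prop_commuting} to $J_0 = J$ and the constant structure $J_1$ defined by (\ref{eqn_model}). Both are transverse because the isotropy is a line. The anchor is invertible on a dense set, so $\Phi$ is the map induced by $\varphi$ on $b^k$-vector fields. Hence $J$ has the required form in the coordinates $(y, \theta, z) \circ \varphi$. Integrating $W_1$ gives
\[
y \circ \varphi = \left\{ \begin{array}{l l}
e^{u_1}y & \textrm{for } k = 1\\
y\left(1 - (k-1)u_1y^{k-1}\right)^{-1/(k-1)} & \textrm{for } k \geq 2.
\end{array}\right.
\]
This is a positive multiple of $y$ that differs from $y$ by a multiple of $y^k$, so it represents $j_Z$.
\end{proof}

Equivalently, the $b^k$-forms of type $(1,0)$ are locally spanned by the closed forms
\[
\frac{dy}{y^k} + i\,d\theta, \ dz_2, \dots, dz_n.
\]

\begin{corollary}
On a complex $b^k$-manifold, the cohomology of the complex of $b^k$-forms of type $(0, q)$ is the cohomology of the sheaf of smooth functions annihilated by the $(0,1)$-bundle.
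\end{corollary}
\begin{proof}
The anchor maps a local frame of the $(0,1)$-bundle to a Frobenius system. By Theorem \ref{thm_main}(1), the complex is a fine resolution of this sheaf.
\end{proof}

\begin{remark}
The Lie algebroids of $b^k$-type of \cite{bpw} are locally $b^k$-tangent bundles, so they have the same model. The proof also applies to the normal crossing frame $y_1^{k_1}\partial_{y_1}, \dots, y_r^{k_r}\partial_{y_r}$, completed by coordinate fields. There a transverse complex structure has, in suitable coordinates, the $(0,1)$-bundle spanned by the fields $y_j^{k_j}\partial_{y_j} + i\partial_{\theta_j}$ and $\partial/\partial\bar z_{r+1}, \dots, \partial/\partial\bar z_n$.
\end{remark}

\subsection{Generalized Corners}
We recall the local description of a manifold with generalized corners from \cite{joyce}. Let $Q$ be the monoid of lattice points in a strictly convex rational polyhedral cone of dimension $r$, with nonzero generators $q_1, \dots, q_m$. The space $X_Q$ consists of the monoid homomorphisms from $Q$ to $([0, \infty), \cdot)$. Evaluation on the generators identifies it with a subset of $[0, \infty)^m$ cut out by finitely many binomial equations. Its smooth functions are locally the restrictions of smooth functions on $\R^m$. Its {\bf vertex} is the origin, and its interior is the dense subset
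\[
\left\{ \left(e^{\xi(q_1)}, \dots, e^{\xi(q_m)}\right) \ \middle| \ \xi \in \mathrm{Hom}(Q, \R) \right\}.
\]
Every point of a manifold with generalized corners has a chart in which it is the vertex of some $X_Q \times \R^d$. Ordinary corners are the case $Q = \mathbb{N}^r$. If $\xi_1, \dots, \xi_r$ is a basis of $\mathrm{Hom}(Q, \R)$, then the $b$-tangent bundle is framed by the coordinate fields of $\R^d$ and the fields
\[
W_j = \sum_{a = 1}^m \xi_j(q_a)\, x_a\frac{\partial}{\partial x_a}, \qquad j = 1, \dots, r.
\]
The latter span the isotropy at the vertex.

\begin{theorem}\label{thm_corners}
Let $J$ be a complex structure on the $b$-tangent bundle of a $2n$-dimensional manifold with generalized corners, transverse at $p$. Then $p$ is the vertex of a chart in $X_Q \times \R^r \times \C^{n-r}$ in which the $(0,1)$-bundle of $J$ is
\[
\left\langle W_1 + i\frac{\partial}{\partial\theta_1}, \dots, W_r + i\frac{\partial}{\partial\theta_r},\ \frac{\partial}{\partial\bar z_{r+1}}, \dots, \frac{\partial}{\partial\bar z_n} \right\rangle.
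\]
\end{theorem}
\begin{proof}
Transversality forces $r \leq n$, so we may start with a chart in $K = X_Q \times \R^r \times \C^{n-r}$. This set is closed and semialgebraic. The frame above consists of commuting vector fields on the ambient Euclidean space, and their flows preserve $K$.

To see that $K$ is admissible, give the interior of $X_Q$ the measure $e^{\xi(q_1 + \dots + q_m)}d\xi$. On a bounded subset of $X_Q$ we have $\xi(q_a) \leq C$ for all $a$ and some $C > 0$, so
\[
\sum_a \xi(q_a) \leq 2mC - \sum_a |\xi(q_a)|.
\]
The last sum is a norm of $\xi$. The measure is therefore finite on bounded sets, and its support is $X_Q$. The flow of $W_j$ is a translation in $\xi$, which multiplies the measure by a constant. So Equation \ref{eqn_measure} holds with constant $h_j$. Take the product with Lebesgue measure on the other factors.

Now apply Proposition \ref{prop_commuting} to $J$ and the constant structure in the statement. The map $\varphi$ and its inverse preserve $K$ and multiply each $x_a$ by a positive smooth function. So $\varphi$ is a diffeomorphism of manifolds with generalized corners. Its $b$-derivative agrees with $\Phi$ on the interior, hence everywhere.
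\end{proof}

\section{Proofs of the Analytic Lemmas}\label{sec_technical}

\subsection{Proof of Lemma \ref{lem_estimate}}

\begin{proof}
In this proof, constants and elements of $\cR$ are independent of $t$, and norms are those of $L^2(\nu)$. By (b), there are $g_j \in \cR$ with
\begin{equation}\label{eqn_parts}
\langle Y_j\alpha, \beta \rangle = \langle \alpha, (Y_j' + g_j)\beta \rangle
\end{equation}
for $C^1$ forms $\alpha$ and $\beta$, one of which has compact support.

We first compute a commutator. From Equation \ref{eqn_d},
\[
[Z_j, \bar Z_k] = \sum_l \left( \gamma_{jk}^lZ_l - \overline{\gamma_{kj}^l}\, \bar Z_l \right), \qquad \gamma_{jk}^l = \rho\, d_{jk}^l - (\bar L_k\rho)\delta_j^l \in \cR.
\]
Substituting $Z_l = Y_l - t(Z_l\phi)$ and $\bar Z_l = -Y_l' + t(\bar Z_l\phi)$ gives
\begin{equation}\label{eqn_commutator}
[Y_j, Y_k'] = t\Theta_{jk} - \sum_l \left( \gamma_{jk}^lY_l + \overline{\gamma_{kj}^l}\, Y_l' \right),
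\end{equation}
where
\[
\Theta_{jk} = Z_j\bar Z_k\phi + \bar Z_kZ_j\phi + \sum_l \left( \gamma_{jk}^lZ_l\phi + \overline{\gamma_{kj}^l}\, \bar Z_l\phi \right).
\]
When we expand $Z_j = \rho L_j$, the terms $\rho(L_j\rho)(\bar L_k\phi)$ and $\rho(\bar L_k\rho)(L_j\phi)$ each appear twice, with opposite signs. Comparing with Equation \ref{eqn_levi} and using $\phi = (r^2 - |x|^2)^{-1}$, we find
\[
\Theta_{jk} = \rho^2\mathcal{H}_{jk}(\phi) = \mathcal{H}_{jk}(|x|^2) + 4\rho^{-1}(L_j\rho)\overline{(L_k\rho)}.
\]
So $\Theta \geq c_0$ by (\ref{eqn_convex}).

Let $w$ have degree $q \geq 1$, and put $w_j = \iota_jw$ and $\mathcal{E}^2 = \sum_j \|Y_jw\|^2$. The relation $\iota_k(e_j \wedge \alpha) + e_j \wedge \iota_k\alpha = \delta_{jk}\alpha$ gives
\[
\Big\| \sum_j e_j \wedge Y_jw \Big\|^2 + \Big\| \sum_j Y_j'w_j \Big\|^2 = \mathcal{E}^2 + \sum_{j,k} \Big( \langle Y_k'w_k, Y_j'w_j \rangle - \langle Y_jw_k, Y_kw_j \rangle \Big).
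\]
By Equations \ref{eqn_parts} and \ref{eqn_commutator}, the last sum equals $t\sum \langle \Theta_{jk}w_k, w_j \rangle$ plus finitely many terms of the forms
\[
\langle gY_lw_k, w_j \rangle \quad \textrm{and} \quad \langle gY_l'w_k, w_j \rangle, \qquad g \in \cR.
\]
In terms of the second kind, we use Equation \ref{eqn_parts} once more to move $Y_l'$ to the right, where it becomes $Y_l$. Since $[Y_l, \bar g] = Z_l\bar g$ does not involve $t$, all these terms are bounded by $C\|w\|(\mathcal{E} + \|w\|)$. Also $\sum_j |w_j|^2 = q|w|^2$. The right side of the identity is therefore at least
\[
\mathcal{E}^2 + c_0t\|w\|^2 - C\|w\|(\mathcal{E} + \|w\|) \geq (c_0t - C')\|w\|^2.
\]
By (\ref{eqn_P}), the left side is at most $2\|Tw\|^2 + C''\|w\|^2$. For large $t$ we conclude that $\|Tw\|^2 \geq \frac{1}{4}c_0t\|w\|^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_unique}}

\begin{proof}
Let $\chi = \chi_0(X/R)$, where $\chi_0: \R^N \rightarrow [0, 1]$ is smooth, has compact support, and equals $1$ on the unit ball. By (a), the commutator $[T, \chi]$ is a matrix function supported in $\{|X| \geq R\}$, bounded independently of $t$ and of $R \geq 1$. Let $\sigma_R$ be the $L^2(\mu)$ norm of $w$ on $\{|X| \geq R\}$. Since $w$ is bounded and $\mu(\Omega_r)$ is finite, $\sigma_R \rightarrow 0$ as $R \rightarrow \infty$.

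By Equations \ref{eqn_P} and \ref{eqn_parts}, $T^*$ is the formal adjoint of $T$ for $\mu$ up to a bounded matrix independent of $t$. Integrating by parts in $\langle T^*Tw, \chi^2w \rangle_{\mu} = 0$ gives
\[
\|\chi Tw\|_{\mu}^2 \leq C\|\chi Tw\|_{\mu}\left( \|\chi w\|_{\mu} + \sigma_R \right).
\]
Together with Lemma \ref{lem_estimate}, this shows that
\[
\lambda\|\chi w\|_{\mu} \leq \|T(\chi w)\|_{\mu} \leq C'\left( \|\chi w\|_{\mu} + \sigma_R \right),
\]
with $C'$ independent of $t$, $R$ and $w$. Once $\lambda \geq 2C'$, we have $\|\chi w\|_{\mu} \leq \sigma_R$. Letting $R \rightarrow \infty$ shows that $w$ vanishes on the support of $\mu$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_regular}}

\begin{proof}
We write $C_1$ for constants that do not depend on $M_0$, and $C_2$ for those that may.

The hypothesis $\|Dv\|_0 \geq \kappa\|v\|_0$ extends to all $v \in H^1$ with $Dv \in L^2$. For compactly supported $v$ this follows by mollification. In general, use the cutoff $\chi$ of the previous proof. The coefficients of $D$ grow at most linearly, so $[D, \chi]v \rightarrow 0$ in $L^2$ as $R \rightarrow \infty$.

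Next, let $v \in H^{l+1}$ with $Dv \in H^l$. For $|\alpha| \leq l$, the commutator $[\partial^{\alpha}, D]$ involves only derivatives of positive order of the coefficients, and the part that comes from $M_0$ has order at most $l - 1$. Applying the hypothesis to each $\partial^{\alpha}v$ gives
\begin{equation}\label{eqn_apriori}
\kappa\|v\|_l \leq C_1\|Dv\|_l + C_1\|v\|_l + C_2\|v\|_{l-1}.
\end{equation}

Now suppose that $u \in H^{l-1}$ and $Du \in H^l$. For $0 < \delta \leq 1$, let $\Lambda_{\delta} = (1 - \delta\Delta)^{-1}$ and $v = \Lambda_{\delta}u \in H^{l+1}$. As tempered distributions,
\[
Dv = \Lambda_{\delta}Du - \delta\Lambda_{\delta}[\Delta, D]v.
\]
The operator $\Lambda_{\delta}$ has norm at most one on each Sobolev space, and so does $\delta\Lambda_{\delta}: H^{l-2} \rightarrow H^l$. The operator $[\Delta, D]$ has order two, its coefficients are bounded with all their derivatives, and the part that comes from $M_0$ has order one. Hence $Dv \in H^l$ and
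\[
\|Dv\|_l \leq \|Du\|_l + C_1\|v\|_l + C_2\|v\|_{l-1}.
\]
Substitute this into (\ref{eqn_apriori}). If $\kappa$ is large compared with the constants $C_1$ for all $l \leq m$, the terms in $\|v\|_l$ can be absorbed on the left. This leaves
\[
\|\Lambda_{\delta}u\|_l \leq C_2\left( \|Du\|_l + \|u\|_{l-1} \right)
\]
uniformly in $\delta$. Letting $\delta \rightarrow 0$ shows that $u \in H^l$, with the same bound. The lemma follows by induction on $l$.
\end{proof}

\end{document}
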